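\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Trapped modes in bent and twisted electromagnetic waveguides:\\ circular guides and sharp criteria}
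\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues in the spectral gap of the Maxwell operator in a perfectly conducting tube which is straight at infinity. Briet, Cassier, Ourmi\`eres-Bonafos and Zaccaron found a sufficient condition for their existence, which requires an untwisted tube with an asymmetric cross-section. We first replace it by a strictly weaker condition which allows twisting. We then treat the circular cross-section, for which both conditions fail. Every planar bend of a circular waveguide traps a mode, and so does every non-planar bend whose radius of curvature is nowhere smaller than the diameter of the guide. No decay rate of the curvature is needed. Finally, for weak deformations and any cross-section, we determine the exact number of eigenvalues outside an explicit degenerate case. It follows that some bends trap no mode in the gap, that every cross-section admits bends which do, and that twisting alone can create a trapped mode.
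\end{abstract}

{\noindent\bf Keywords:} Maxwell operator, curved waveguides, twisting, discrete spectrum, complementary variational principle, weak coupling.

\tableofcontents

\section{Introduction and main results}

\subsection{Motivations and state of the art}

For the Dirichlet Laplacian, the spectral effect of deforming a tube is well understood. An untwisted tube which is bent and asymptotically straight has an eigenvalue below the essential spectrum \cite{ES,GJ,DE}. A local twist of a straight tube creates no such eigenvalue and acts repulsively \cite{EKK}.

Much less is known for Maxwell's equations. Goldstone and Jaffe \cite[\S IV.A]{GJ} obtained trapped modes in rectangular guides bent in a plane, where the problem is scalar, and left other shapes open. The first result for general cross-sections is due to Briet, Cassier, Ourmi\`eres-Bonafos and Zaccaron \cite{BCOZ}. They identified the essential spectrum and proved the existence of eigenvalues in its gap under condition \eqref{old} below. That condition excludes twisting, and it never holds for a disk. Bonnet-Ben Dhia, Chesnel and Fliss \cite{BCF} then constructed trapped modes for product geometries, resonators, junctions and inhomogeneous fillings. Ferraresso and Marletta \cite{FM} studied the essential spectrum in more general unbounded domains. Formal expansions for uniformly curved guides are classical in engineering \cite{LCK}.

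To our knowledge, three questions have remained unanswered. Does a bent circular guide trap a mode? Is the sign condition contained in \eqref{old} necessary for weak bends? Can a twist trap a mode? This paper addresses all three.

\subsection{Description of the mathematical setting}

We use the setting of \cite{BCOZ}. Let $\omega\subset\R^2$ be a bounded, simply connected Lipschitz domain, with points $\by=(y_2,y_3)$. Put $b:=\sup_\omega|\by|$ and $\Omega_0:=\R\times\omega$. Let $\gamma$ be a $\mathcal C^2$ arc-length parametrization of a curve $\Gamma\subset\R^3$. Let $(\be_1=\gamma',\be_2,\be_3)$ be a positive orthonormal $\mathcal C^1$ frame, so that
\[
\be_1'=k_1\be_2+k_2\be_3,\qquad \be_2'=-k_1\be_1-\tau\be_3,\qquad \be_3'=-k_2\be_1+\tau\be_2 .
\]
We write $\bk:=(k_1,k_2)$. Then $\kappa:=|\bk|$ is the curvature and $\tau$ is the twist. (In \cite{BCOZ}, $\bk$ and $\tau$ are denoted by $\bk^\theta$ and $\theta'$.) The waveguide is
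\[
\Omega:=\Phi(\Omega_0),\qquad \Phi(s,\by):=\gamma(s)+y_2\be_2(s)+y_3\be_3(s).
\]
Throughout, we assume that
\begin{equation}\label{hyp}
\eta:=b\|\kappa\|_{L^\infty}<1,\qquad \Phi\text{ is injective},\qquad \kappa(s),\tau(s)\to0\quad(|s|\to\infty).
\end{equation}
For constants $\varepsilon_0,\mu_0>0$, the Maxwell operator
\[
\cA:=\rmi\begin{pmatrix}0&\varepsilon_0^{-1}\curl\\-\mu_0^{-1}\curl&0\end{pmatrix},\qquad D(\cA):=H_0(\curl,\Omega)\times H(\curl,\Omega),
\]
is self-adjoint for the energy inner product. Its spectrum is symmetric about $0$.

Let $\lambda$ be the first positive Neumann eigenvalue of $\omega$ and $\cE$ its eigenspace. Let $\nu$ be the first Dirichlet eigenvalue; one has $\nu>\lambda$ \cite{Fil}. By \cite[Theorem 6]{BCOZ},
\begin{equation}\label{ess}
\sigma_{\rm ess}(\cA)=(-\infty,-c\sqrt\lambda\,]\cup\{0\}\cup[c\sqrt\lambda,+\infty),\qquad c:=(\varepsilon_0\mu_0)^{-1/2}.
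\end{equation}
We denote by $N(\Omega)\le\infty$ the number of eigenvalues of $\cA$ in $(0,c\sqrt\lambda)$, counted with multiplicity. Thus $\sigma_{\rm dis}(\cA)\neq\emptyset$ if and only if $N(\Omega)\ge1$.

\subsection{Main results}

For $\psi\in\cE$, and for $\kappa\in L^1(\R)$, set
\[
\bX=\bX(\psi):=\int_{\partial\omega}|\psi|^2\,\mathbf n\dd\sigma,\qquad \bY:=\int_\R\bk\dd s ,
\]
where $\mathbf n$ is the outward normal. Theorem 8 of \cite{BCOZ} states that $N(\Omega)\geq1$ if $\tau\equiv0$, $\kappa\in L^1(\R)$ and, for a normalized $\psi\in\cE$,
\begin{equation}\label{old}
\bX\cdot\bY>\frac{2\lambda}{1-\eta}\,b^2\|\kappa\|_{L^\infty}\|\kappa\|_{L^1}.
\end{equation}
Our first result contains this statement.

\begin{Thm}\label{T1}
Let $\psi\in\cE$ be normalized.
\begin{enumerate}
\item[(i)] If $\kappa\in L^1(\R)$, $\tau\in L^2(\R)$ and
\begin{equation}\label{new}
\bX\cdot\bY>\frac{2\lambda}{1-\eta}\Big(\frac1\nu\|\kappa\|_{L^2}^2+b^2\|\tau\|_{L^2}^2\Big),
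\end{equation}
then $N(\Omega)\ge1$.
\item[(ii)] If $\tau\equiv0$, then $N(\Omega)$ is at least the number of negative eigenvalues of
\[
-\frac{\mathrm d^2}{\mathrm ds^2}-\frac{1-\eta}2\,\bX\cdot\bk+\frac\lambda\nu\,\kappa^2\quad\text{in }L^2(\R).
\]
No integrability of $\kappa$ is required here.
\end{enumerate}
\end{Thm}

\begin{Rem}
Since $\omega$ lies in a disk of radius $b$, one has $\nu>5.78/b^2$. For $\tau\equiv0$, the right-hand side of \eqref{new} is therefore smaller than that of \eqref{old} by a factor of at least $5.78$.

Part (ii) gives $N(\Omega)=\infty$ if $\bk=\kappa\be$ for a fixed unit vector $\be$ with $\bX\cdot\be>0$, and $s^2\kappa(s)\to\infty$. This applies to the parabolic guides of \cite[\S5.3]{BCOZ}, whose curvature decays like $|s|^{-3/2}$.
\end{Rem}

For a disk, $\bX(\psi)=0$ for all $\psi\in\cE$, and Theorem \ref{T1} gives nothing. The next theorem is our main result. It is an electromagnetic counterpart of the theorem of Goldstone and Jaffe.

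\begin{Thm}\label{T2}
Let $\omega$ be the disk of radius $b$ centered at the origin. Assume \eqref{hyp} and that $\Gamma$ is not a straight line. Then $\sigma_{\rm dis}(\cA)\ne\emptyset$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\Gamma$ is planar;
\item[(ii)] $\Gamma$ is any space curve with $b\|\kappa\|_{L^\infty}\le\frac12$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Case (i) covers the whole admissible range $\eta<1$. We do not know whether the conclusion holds for all non-planar curves with $\frac12<\eta<1$.
\end{Rem}

We now return to an arbitrary $\omega$. Fix continuous, compactly supported $\bk$ and $\tau$. Let $\Omega^\epsilon$ be the guide built from $(\epsilon\bk,\epsilon\tau)$. For small $\epsilon>0$ it satisfies \eqref{hyp}, because the Jacobian matrix of $\Phi$ is then uniformly close to a fixed rotation on the convex set $\R\times\{|\by|\le b\}$.

Let $(\lambda_j,\psi_j)$ be the non-constant Neumann eigenpairs of $\omega$ and $(\nu_j,\chi_j)$ the Dirichlet ones, with real orthonormal eigenfunctions. Write $(v_2,v_3)^\perp:=(v_3,-v_2)$ and $\nabla^\perp\chi:=(\nabla\chi)^\perp$. With inner products taken in $L^2(\omega)$, define for $\psi\in\cE$ the following functions of $s$:
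\begin{align*}
K_j&:=\lambda_j^{-1/2}(\psi\bk,\nabla\psi_j),& T_j&:=\tau\lambda_j^{-1/2}(\psi\by^\perp,\nabla\psi_j),\\
M_j&:=\nu_j^{-1/2}(\psi\bk,\nabla^\perp\chi_j),& P_j&:=\tau\nu_j^{-1/2}\big[\lambda(\psi\by,\nabla\chi_j)+\nu_j(\by\cdot\nabla\psi,\chi_j)\big].
\end{align*}
On $\cE$ we consider the Hermitian form $S_1[\psi]:=-\frac12\bX(\psi)\cdot\bY$. On its kernel we consider
\begin{equation}\label{S2}
S_2[\psi]:=\lambda\sum_j\int_\R\Big(|\hat T_j|^2-\frac{|\hat K_j+\rmi\xi\hat T_j|^2}{\lambda_j-\lambda+\xi^2}\Big)\mathrm d\xi
+\sum_j\int_\R\Big(|\hat M_j|^2-\frac{|\hat P_j-\rmi\xi\hat M_j|^2}{\nu_j-\lambda+\xi^2}\Big)\mathrm d\xi ,
\end{equation}
where the hat is the unitary Fourier transform. Convergence is part of the proof. The index $\ind S$ of a Hermitian form $S$ is the supremum of the dimensions of the subspaces on which it is negative definite.

\begin{Thm}\label{T3}
For all sufficiently small $\epsilon>0$,
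\[
\ind S_1+\ind S_2\le N(\Omega^\epsilon)\le\ind S_1+\ind S_2+\dim\ker S_2 .
\]
\end{Thm}

\begin{Cor}\label{C}
The following statements hold, each for all sufficiently small $\epsilon>0$.
\begin{enumerate}
\item[(i)] Let $\lambda$ be simple. Whatever the twist, $N(\Omega^\epsilon)=1$ if $\bX\cdot\bY>0$, and $N(\Omega^\epsilon)=0$ if $\bX\cdot\bY<0$.
\item[(ii)] For every $\omega$ there is a planar bend, with $\tau\equiv0$ and $\bY=0$, such that $N(\Omega^\epsilon)\ge1$.
\item[(iii)] Suppose that $\int_\omega|\by\cdot\nabla\psi|^2>\lambda\int_\omega|\by|^2|\psi|^2$ for some $\psi\in\cE$. Then there is a twist $\tau$, with $\bk\equiv0$, such that $N(\Omega^\epsilon)\ge1$. Such cross-sections exist.
\end{enumerate}
\end{Cor}

The proofs borrow several ideas. The straightening of the guide and the leading trial field are those of \cite{BCOZ}. Correcting a threshold mode of zero energy to make the energy negative is the method of \cite{GJ}. Theorem \ref{T3} is modeled on the scalar weak-bending analysis of \cite{DE}. The main obstacle is the divergence constraint, which depends on the geometry. We avoid it by treating the electric field and the electric displacement as independent unknowns, in the spirit of the complementary energy principle \cite{PS}.

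\subsection{Structure of the paper}

Section \ref{s2} establishes the variational principle. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively, and Corollary \ref{C} at the end of Section \ref{s5}. The appendix evaluates in closed form the integrals needed for the disk.

\section{Notations, functional framework}\label{s2}

\subsection{Fields on the cross-section}

The operators $\nabla$, $\Delta$ and $\rot W:=\partial_2W_3-\partial_3W_2$ act in the variable $\by$. Unless otherwise indicated, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\omega)$. We write $D_N$ for the domain of the Neumann Laplacian, and
\[
\rho:=\bk(s)\cdot\by,\qquad h:=1-\rho\ge1-\eta .
\]
As $\omega$ is simply connected, one has the orthogonal decomposition $L^2(\omega)^2=\nabla H^1(\omega)\oplus\nabla^\perp H^1_0(\omega)$ \cite[Ch.~I, \S3]{GR}. Let $\Pi$ be the projection onto the second summand. Then $\Pi W=\nabla^\perp\chi$, where $\chi\in H^1_0(\omega)$ solves $-\Delta\chi=\rot W$. If $\rot W\in L^2(\omega)$, it follows that
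\begin{equation}\label{Pi}
\|\Pi W\|^2=(\chi,\rot W)\le\nu^{-1}\|\rot W\|^2 .
\end{equation}
For $\varphi\in D_N$ put
\[
t_h[\varphi]:=\int_\omega h\big(\lambda^{-1}|\Delta\varphi|^2-|\nabla\varphi|^2\big),
\]
and let $t_1$ be the same form with $h=1$. For $\psi\in\cE$ and $w\in D_N$, Green's formula applied to $h\psi$ and $w$ gives
\begin{equation}\label{green}
t_h(\psi,w)=-\int_\omega h(\psi\Delta\bar w+\nabla\psi\cdot\nabla\bar w)=-(\psi\bk,\nabla w),\qquad t_h[\psi]=-\tfrac12\bX(\psi)\cdot\bk .
\end{equation}
The second identity is the real part of the first with $w=\psi$. We shall also use
\begin{equation}\label{hgrad}
h\nabla\varphi=\nabla(h\varphi)+\varphi\bk .
\end{equation}

\subsection{A two-field variational principle}

We call $(\varphi,g,f,W)$ \emph{admissible} if
\[
\varphi\in L^2(\R;D_N)\cap H^1(\R;H^1(\omega)),\quad g\in L^2(\R;H_0^1(\omega)),\quad f\in L^2(\Omega_0),\quad W\in L^2(\Omega_0)^2,
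\]
and $\partial_sf+\rot W=0$ in the sense of distributions. This notion does not involve $\bk$ or $\tau$.

\begin{Pro}\label{var}
$N(\Omega)$ is the index, on the space of admissible quadruples, of the form
\begin{equation}\label{Q}
\begin{split}
Q:=\int_\R t_h[\varphi]\dd s+\int_{\Omega_0}\Big(&\frac{|\nabla\partial_s\varphi+\nabla^\perp g-\tau\Delta\varphi\,\by^\perp|^2}{\lambda h}+h|f|^2\\
&-2\re\big[f\,(\bar g-\tau\by\cdot\nabla\bar\varphi)\big]+\frac{|W-h\nabla\varphi+\tau f\by|^2}h\Big).
\end{split}
\end{equation}
\end{Pro}

\begin{proof}[Proof of Proposition \ref{var}]
{\bf Step 1: straightening.} Let $\G:=J_\Phi^\top J_\Phi/\det J_\Phi$. For $B=(B_1,B_\perp)\in\mathbb C\times\mathbb C^2$,
\begin{equation}\label{G}
\G B\cdot\bar B=h|B_1|^2+h^{-1}|B_\perp+\tau B_1\by^\perp|^2 .
\end{equation}
Let $\mathcal H$ be $L^2(\Omega_0)^3$ with weight $\G^{-1}$. Let $L$ be the self-adjoint operator in $\mathcal H$ associated with
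\[
q[\bE]:=\int_{\Omega_0}\G\curl\bE\cdot\curl\bar\bE,\qquad\bE\in H_0(\curl,\Omega_0).
\]
By \cite[\S2.2]{BCOZ}, $\cA$ is unitarily equivalent to the Maxwell operator in $\Omega_0$ with coefficients $\varepsilon_0\G^{-1}$ and $\mu_0\G^{-1}$. The electric block of its square is $c^2L$. For $\mu>0$, taking the electric component identifies its eigenspace at $c\sqrt\mu$ with $\ker(L-\mu)$. By \eqref{ess} and the spectral theorem, $N(\Omega)$ is thus the index of $q-\lambda\|\cdot\|_{\mathcal H}^2$ on $H_0(\curl,\Omega_0)\cap(\ker L)^\perp$.

By \cite[Appendix C]{BCOZ}, $\ker L$ is the closure of the set of gradients of functions in $H_0^1(\Omega_0)$. Hence $(\ker L)^\perp=\{\G\bD:\bD\in L^2(\Omega_0)^3,\ \Div\bD=0\}$.

{\bf Step 2: two fields.} Let $P$ be the orthogonal projection of $\mathcal H$ onto $(\ker L)^\perp$. For $\bE\in H_0(\curl,\Omega_0)$ and divergence-free $\bD\in L^2(\Omega_0)^3$, set
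\begin{align*}
\widetilde Q[\bE,\bD]&:=\lambda^{-1}q[\bE]+\int_{\Omega_0}\big(\G\bD\cdot\bar\bD-2\re\bE\cdot\bar\bD\big)\\
&\phantom{:}=\lambda^{-1}q[P\bE]-\|P\bE\|_{\mathcal H}^2+\|P\bE-\G\bD\|_{\mathcal H}^2 .
\end{align*}
Dropping the last term shows that $\ind\widetilde Q\le N(\Omega)$. Choosing $\bE=P\bE=\G\bD$ shows the reverse inequality.

{\bf Step 3: choice of gauge.} For $\varphi$ and $g$ as in the definition of admissibility, the field $\bE=(g,\nabla^\perp\varphi)$ satisfies
\begin{equation}\label{curl}
\curl\bE=(-\Delta\varphi,\ \nabla\partial_s\varphi+\nabla^\perp g).
\end{equation}
It belongs to $H_0(\curl,\Omega_0)$, since the Dirichlet condition on $g$ and the Neumann condition on $\varphi$ cancel the boundary terms in Green's formula.

Conversely, let $\bE\in\mathcal C_c^\infty(\Omega_0)^3$. On each section write $\bE_\perp=\nabla^\perp\varphi+\nabla\chi$, with $\varphi\in D_N$ of mean zero and $\chi\in H_0^1(\omega)$. Both are smooth and compactly supported in $s$. Subtracting the three-dimensional gradient of $\chi$ from $\bE$ gives a field of the above type and does not change $\widetilde Q$.

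Now $\mathcal C_c^\infty(\Omega_0)^3$ is dense in $H_0(\curl,\Omega_0)$, and restricting a continuous form to a dense subspace preserves its index. So we may restrict $\widetilde Q$ to fields $\bE=(g,\nabla^\perp\varphi)$. Writing $\bD=(f,W^\perp)$, we have $\Div\bD=\partial_sf+\rot W$. Inserting \eqref{G} and \eqref{curl} and completing the square in $W$ turns $\widetilde Q$ into \eqref{Q}.
\end{proof}

Below, $u_n$ denotes the even, piecewise affine function equal to $1$ on $[0,n]$ and to $0$ on $[2n,\infty)$. It satisfies $\|u_n'\|_{L^2(\R)}^2=2/n$.

\section{A criterion for arbitrary cross-sections}\label{s3}

\begin{proof}[Proof of Theorem \ref{T1}]
For $u\in H^1(\R)$ take
\[
\varphi=u\psi,\qquad g=f=0,\qquad W=u\,\big(h\nabla\psi-\Pi(\psi\bk)\big).
\]
By \eqref{hgrad}, $W$ is a gradient on each section, so the quadruple is admissible. By \eqref{Pi}, $\|\Pi(\psi\bk)\|^2\le\lambda\kappa^2/\nu$. Moreover,
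\[
\lambda^{-1/2}\|u'\nabla\psi+\lambda\tau u\psi\by^\perp\|\le|u'|+\sqrt\lambda\,b|\tau u| .
\]
Together with \eqref{green} and $h\ge1-\eta$, this gives
\[
(1-\eta)Q\le\int_\R\big(|u'|^2+2\sqrt\lambda\,b|\tau uu'|+V|u|^2\big)\mathrm ds,\qquad
V:=-\frac{1-\eta}2\bX\cdot\bk+\frac\lambda\nu\kappa^2+\lambda b^2\tau^2 .
\]
In case (i), take $u=u_n$. The right-hand side tends to $\int_\R V$, which is negative by \eqref{new}. In case (ii), the right-hand side is the form of the stated Schr\"odinger operator, and the quadruple depends linearly on $u$. Both claims follow from Proposition \ref{var}.
\end{proof}

\section{Circular waveguides}\label{s4}

\subsection{Outline of the proof and preliminaries}

By scaling, we may assume that $\omega$ is the unit disk. The set $\Omega$ does not depend on the frame. We therefore choose a frame with $\tau\equiv0$, and also with $k_2\equiv0$ if $\Gamma$ is planar. In this section and in the appendix, $\omega$ carries the measure $\mathrm d\by/\pi$, which only multiplies $Q$ by a constant.

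\begin{Pro}\label{key}
In both cases of Theorem \ref{T2} there are $C,c_0>0$ with the following property. For every real $u\in H^1(\R)$, some admissible quadruple satisfies
\[
Q\le C\|u'\|_{L^2(\R)}^2-c_0\|\zeta\|_{H^{-1}(\R)}^2,\qquad\zeta:=u\,(k_1+\rmi k_2).
\]
\end{Pro}

\begin{proof}[Proof of Theorem \ref{T2}]
As $\bk\not\equiv0$, there is $v\in\mathcal C_c^\infty(\R)$ with $\int(k_1+\rmi k_2)v\ne0$. Take $u=u_n$. Testing against $v$ shows that $\|\zeta\|_{H^{-1}}$ stays bounded away from $0$ as $n\to\infty$, whereas $\|u_n'\|_{L^2}\to0$. So $Q<0$ for large $n$, and Proposition \ref{var} applies.
\end{proof}

The rest of this section proves Proposition \ref{key}. The words even and odd refer to $\by\mapsto-\by$, componentwise for vector fields. All $\psi\in\cE$ are odd. Put
\[
\|F\|_*^2:=\int_\omega\frac{|F|^2}{1-\rho^2}.
\]
Averaging over $\pm\by$ shows that $\int_\omega|F|^2/h=\|F\|_*^2$ if $F$ is even or odd. For $F_o$ odd and $F_e$ even, it gives
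\begin{equation}\label{par}
I:=\int_\omega\frac{|F_o+F_e|^2}h=\|F_o\|^2+\|F_e+\rho F_o\|_*^2 .
\end{equation}
We shall choose even functions $w,g,f$, an odd field $F_o$ and an even field $F_e$ such that
\begin{equation}\label{con}
\rot F_o=\partial_sf+u\rot(\psi\bk),\qquad\rot F_e=\rot(w\bk).
\end{equation}
We then set $\varphi:=u\psi+w$ and $W:=h\nabla\varphi-F_o-F_e$. By \eqref{hgrad}, $\partial_sf+\rot W=0$.

By parity, $t_h[\psi]=0$, $t_h[w]=t_1[w]$ and $\int_\omega h|f|^2=\|f\|^2$. For the unit disk, $\lambda=3.38995\ldots$, so $1/\lambda<3/10$. Hence \eqref{Q}, \eqref{green} and Young's inequality give, with $C$ depending only on $\eta$,
\begin{equation}\label{red}
\begin{split}
Q\le C\|u'\|_{L^2(\R)}^2+\int_\R\Big(&t_1[w]-2u\re(\psi\bk,\nabla w)+\tfrac3{10}\|\nabla\partial_sw+\nabla^\perp g\|_*^2\\
&+\|f\|^2-2\re(f,g)+I\Big)\mathrm ds .
\end{split}
\end{equation}

The dependence on $s$ will be fixed by two minimizations. For $A,B>0$ and $m\in\R$, the Fourier transform gives
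\begin{align}
\min_{a\in H^1(\R)}\int_\R\big(A|a|^2+B|a'|^2-2m\re\zeta\bar a\big)&=-\int_\R\frac{m^2|\hat\zeta|^2}{A+B\xi^2}\dd\xi,\label{f1}\\
\min_{p\in H^1(\R)}\int_\R\big(A|\zeta-p'|^2+B|p|^2\big)&=\int_\R\frac{A|\hat\zeta|^2}{1+(A/B)\xi^2}\dd\xi.\label{f2}
\end{align}
Both values are unchanged if $\zeta$ is replaced by $\bar\zeta$.

We now introduce the transverse profiles. Write $z=y_2+\rmi y_3=re^{\rmi\vartheta}$, $\partial=\frac12(\partial_2-\rmi\partial_3)$, $\bar\partial=\frac12(\partial_2+\rmi\partial_3)$ and $\be=(1,0)$. Define
\[
\Psi:=\sigma\frac{J_1(\sqrt\lambda\,r)}{J_1(\sqrt\lambda)}e^{\rmi\vartheta},\quad\sigma:=\sqrt{\frac\lambda{\lambda-1}},\qquad w_0:=\frac{r^2}2-\frac{r^4}4,\qquad w_2:=z^2\Big(1-\frac{r^2}2\Big).
\]
Then $\Psi\in\cE$ is normalized and $w_0,w_2\in D_N$. Let $\phi_0,\phi_2\in H_0^1(\omega)$ solve $-\Delta\phi_0=\partial\Psi$ and $-\Delta\phi_2=\bar\partial\Psi$. The function $\phi_0$ is real and radial, and $\phi_2$ is a radial function times $e^{2\rmi\vartheta}$. Put
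\[
Z_0:=\nabla^\perp\phi_0,\qquad Z_2:=\nabla^\perp\phi_2,\qquad m_0:=(\Psi,\bar\partial w_0),\qquad m_2:=(\Psi,\partial w_2).
\]
The following lemma is proved in the appendix.

\begin{Lem}\label{num}
The numbers $m_0,m_2$ are real, and
\begin{gather*}
m_0^2>0.01598,\qquad t_1[w_0]<0.31,\qquad\|\nabla w_0\|^2=\tfrac1{12},\qquad\|\nabla w_0\|_*^2\le\tfrac4{35},\\
m_2^2>0.5338,\qquad t_1[w_2]<2.29,\qquad\|\nabla w_2\|^2=\tfrac54,\\
\|\partial\Psi\|^2<1.557,\qquad\|\bar\partial\Psi\|^2<0.139,\qquad\|Z_0\|^2=\tfrac14,\qquad\|Z_2\|^2<0.00315,\\
\|\Pi(w_0\be)\|^2=\tfrac1{360},\qquad\|\Pi(\re w_2\,\be)\|^2=\|\Pi(\im w_2\,\be)\|^2<0.0171,\\
\|\Pi(y_2Z_0)\|^2<0.0457,\qquad\|y_2\re Z_2\|^2=\|y_2\im Z_2\|^2<0.00079 .
\end{gather*}
\end{Lem}

\subsection{Planar curves}

\begin{proof}[Proof of Proposition \ref{key} in case (i)]
Here $\bk=k_1\be$ and $\zeta=uk_1$. The weight $(1-\rho^2)^{-1}$ is not bounded uniformly in $\eta<1$. We control it by working on chords.

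For $v\in H^1(\omega)$, let $\langle v\rangle(y_2)$ be the mean of $v$ over the chord of $\omega$ with abscissa $y_2$. Put $Z[v]:=(v-\langle v\rangle)\be$. This field has the parity of $v$, and $\rot Z[v]=\rot(v\be)=-\partial_3v$. The chord has length $2(1-y_2^2)^{1/2}$, and $1-\rho^2\ge1-y_2^2$. The Poincar\'e--Wirtinger inequality on each chord therefore gives
\begin{equation}\label{chord}
\|Z[v]\|_*^2\le\frac4{\pi^2}\|\partial_3v\|^2 .
\end{equation}

Take $\psi=\sqrt2\re\Psi$. Then $\partial_3\psi=\sqrt2\im\bar\partial\Psi$, so $\|\partial_3\psi\|=\|\bar\partial\Psi\|$. Also $(\psi\be,\nabla w_0)=\sqrt2\,m_0$ and $\|\partial_3w_0\|^2=1/24$. For $a,p\in H^1(\R)$ choose
\[
w=aw_0,\qquad g=0,\qquad f=p\,\partial_3\psi,\qquad F_o=(\zeta-p')Z[\psi],\qquad F_e=ak_1Z[w_0].
\]
These satisfy \eqref{con}. By \eqref{chord}, Lemma \ref{num} and $|k_1|\le1$,
\[
I\le\tfrac54\|F_o\|_*^2+5\|F_e\|_*^2\le0.071|\zeta-p'|^2+0.085|a|^2 .
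\]
The integrand in \eqref{red} is thus at most
\[
\big(0.395|a|^2+0.035|a'|^2-2\sqrt2\,m_0\re\zeta\bar a\big)+\big(0.071|\zeta-p'|^2+0.139|p|^2\big).
\]
Choose $a$ and $p$ by \eqref{f1} and \eqref{f2}. Since $2m_0^2>0.0319$, the integral is at most
\[
\int_\R\Big(\frac1{14+7\xi^2}-\frac1{13+2\xi^2}\Big)|\hat\zeta|^2\dd\xi\le-\frac1{14}\int_\R\frac{|\hat\zeta|^2}{13+2\xi^2}\dd\xi .\qedhere
\]
\end{proof}

\subsection{Space curves}

When the direction of $\bk$ varies, no fixed linear polarization is adapted to the whole curve. We use the circular polarization $\psi=\Psi$.

\begin{proof}[Proof of Proposition \ref{key} in case (ii)]
{\bf Step 1: the trial fields.} One has
\[
u\,\bk\cdot\nabla=\zeta\partial+\bar\zeta\bar\partial,\qquad u\rot(\Psi\bk)=-\rmi\zeta\,\partial\Psi+\rmi\bar\zeta\,\bar\partial\Psi .
\]
For $a_0,a_2,p_0,p_2\in H^1(\R)$, put $\ell_0:=\zeta-p_0'$ and $\ell_2:=\bar\zeta-p_2'$. Choose
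\begin{gather*}
w=a_0w_0+a_2w_2,\qquad f=\rmi p_0\,\partial\Psi-\rmi p_2\,\bar\partial\Psi,\qquad g=\tfrac52\,\rmi p_0\phi_0,\\
F_o=-\rmi\ell_0Z_0+\rmi\ell_2Z_2,\qquad F_e=R-\rho F_o,\qquad R:=\Pi(w\bk+\rho F_o).
\end{gather*}
Since $\Pi$ preserves parity and $\rot\Pi=\rot$, these have the required parities and satisfy \eqref{con}.

As $\kappa\le\frac12$, we have $\|\cdot\|_*^2\le\frac43\|\cdot\|^2$. Different angular frequencies are orthogonal, and so are $\nabla\partial_sw$ and $\nabla^\perp g$. Hence
\begin{equation}\label{terms}
\begin{aligned}
t_1[w]&\le0.31|a_0|^2+2.29|a_2|^2,\\
u(\Psi\bk,\nabla w)&=m_0\zeta\bar a_0+m_2\bar\zeta\bar a_2,\\
\tfrac3{10}\|\nabla\partial_sw+\nabla^\perp g\|_*^2&\le\tfrac1{30}|a_0'|^2+\tfrac12|a_2'|^2+\tfrac58|p_0|^2,\\
\|f\|^2-2\re(f,g)&\le(1.557-\tfrac54)|p_0|^2+0.139|p_2|^2,\\
I&\le\tfrac14|\ell_0|^2+0.00315|\ell_2|^2+\tfrac43\|R\|^2 .
\end{aligned}
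\end{equation}
The last line uses \eqref{par}.

{\bf Step 2: the remainder $R$.} Fix $s$ and rotate the coordinates so that $\bk=\kappa\be$. This leaves $w_0,Z_0$ unchanged and multiplies $w_2,Z_2$ by phases. Up to these phases,
\[
R=\kappa\,\Pi\big(a_0w_0\be+a_2w_2\be-\rmi\ell_0y_2Z_0+\rmi\ell_2y_2Z_2\big).
\]
The reflection $y_3\mapsto-y_3$ acts on vector fields by push-forward, and this action commutes with $\Pi$. The fields $w_0\be$, $\re w_2\,\be$ and $y_2\im Z_2$ are invariant. The fields $y_2Z_0$, $\im w_2\,\be$ and $y_2\re Z_2$ change sign. The two groups thus have orthogonal projections, and Lemma \ref{num} yields
\[
\|R\|^2\le\kappa^2\big[(d_0+d_2+d_3)^2+(d_1+d_2+d_3)^2\big],
\]
where the numbers $d_i\ge0$ are defined by
\[
d_0^2=\tfrac1{360}|a_0|^2,\quad d_1^2=0.0457|\ell_0|^2,\quad d_2^2=0.0171|a_2|^2,\quad d_3^2=0.00079|\ell_2|^2 .
\]
Apply the Cauchy--Schwarz inequality with weights $(\frac14,\frac12,\frac14)$ to the first square and $(\frac34,\frac3{20},\frac1{10})$ to the second. We obtain
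\begin{equation}\label{R}
\begin{split}
\tfrac43\|R\|^2&\le\tfrac13\big(4d_0^2+\tfrac43d_1^2+\tfrac{26}3d_2^2+14d_3^2\big)\\
&\le0.004|a_0|^2+0.0204|\ell_0|^2+0.05|a_2|^2+0.0037|\ell_2|^2 .
\end{split}
\end{equation}

{\bf Step 3: minimization.} By \eqref{terms} and \eqref{R}, the integrand in \eqref{red} is at most
\begin{align*}
&\big(0.2704|\zeta-p_0'|^2+0.932|p_0|^2\big)+\big(0.0069|\bar\zeta-p_2'|^2+0.139|p_2|^2\big)\\
&+\big(2.34|a_2|^2+\tfrac12|a_2'|^2-2m_2\re\bar\zeta\bar a_2\big)+\big(0.314|a_0|^2+\tfrac1{30}|a_0'|^2-2m_0\re\zeta\bar a_0\big).
\end{align*}
Minimize the four brackets separately by \eqref{f1} and \eqref{f2}. The integral is then at most $\int_\R\mathfrak m(\xi^2)|\hat\zeta|^2\dd\xi$, where
\[
\mathfrak m(x):=\frac{0.2704}{1+0.29x}+\frac{0.0069}{1+0.04x}-\frac{0.228}{1+0.29x}-\frac{0.0508}{1+0.11x}.
\]
Each of the four terms has been rounded upward. For $x\ge0$,
\[
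(1+0.29x)\,\mathfrak m(x)=-0.0015+x\Big(\frac{0.001725}{1+0.04x}-\frac{0.009144}{1+0.11x}\Big)\le-0.0015,
\]
because $1+0.11x\le3(1+0.04x)$. The proposition holds with $c_0=0.0015$.
\end{proof}

\section{Weakly deformed waveguides}\label{s5}

\subsection{Counting the eigenvalues}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Q_\epsilon$ be the form \eqref{Q} for the data $(\epsilon\bk,\epsilon\tau)$.

{\bf Step 1: reduction to $\cE$.} We may assume that $\varphi$ has mean zero on each section. Write $W=\nabla\varphi+U$, so that the constraint reads $\partial_sf+\rot U=0$. Let $\psi\in\cE$ be the $\cE$-component of $\varphi(0,\cdot)$. Put $w:=\varphi-\psi$, and let $w^\flat(s,\cdot)$ be the component of $w(s,\cdot)$ orthogonal to $\cE$. Then
\[
Q_0=\int_\R\Big(t_1[w^\flat]+\lambda^{-1}\|\nabla\partial_sw\|^2+\lambda^{-1}\|\nabla g\|^2-2\re(f,g)+\|f\|^2+\|U\|^2\Big)\mathrm ds .
\]
Since $\lambda$ is an isolated Neumann eigenvalue and $\nu>\lambda$, this is equivalent to the squared norm
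\[
\int_\R\big(\|\Delta w^\flat\|^2+\|\nabla\partial_sw\|^2+\|\nabla g\|^2+\|f\|^2+\|U\|^2\big)\mathrm ds .
\]
Let $\cK$ be the Hilbert space of all $\mathbf r=(w,g,f,U)$ for which this norm is finite, subject to the same boundary conditions, zero mean and constraint, and with the $\cE$-component of $w$ vanishing at $s=0$. That component need not be square integrable. Admissible quadruples are dense in $\cE\oplus\cK$, because $H^1(\R)$ is dense in the space of functions with finite squared norm $|v(0)|^2+\|v'\|_{L^2}^2$.

The difference $Q_\epsilon-Q_0$ is an integral over a fixed bounded part of $\Omega_0$, with coefficients analytic in $\epsilon$. Thus $Q_\epsilon$ extends to an analytic family of bounded forms on $\cE\oplus\cK$. By Proposition \ref{var} its index is $N(\Omega^\epsilon)$. For small $\epsilon$ it is coercive on $\cK$. Completing the square in $\mathbf r$ gives
\[
N(\Omega^\epsilon)=\ind\Sigma_\epsilon,\qquad\Sigma_\epsilon[\psi]:=\min_{\mathbf r\in\cK}Q_\epsilon[\psi,\mathbf r].
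\]
The minimizer is analytic in $\epsilon$, and it vanishes at $\epsilon=0$ since $Q_0$ does not depend on $\psi$. So $\Sigma_\epsilon$ is an analytic family of Hermitian forms on the finite-dimensional space $\cE$.

{\bf Step 2: expansion.} By \eqref{Q} and \eqref{green}, uniformly for bounded $\psi$ and $\mathbf r$,
\[
Q_\epsilon[\psi,\epsilon\mathbf r]=\epsilon S_1[\psi]+\epsilon^2\mathcal J[\psi,\mathbf r]+O(\epsilon^3),
\]
where
\begin{equation}\label{J}
\begin{split}
\mathcal J:=\int_\R\Big(&t_1[w]-2\re(\psi\bk,\nabla w)+\lambda^{-1}\|\nabla\partial_sw+\nabla^\perp g+\lambda\tau\psi\by^\perp\|^2\\
&+\|f\|^2-2\re(f,g-\tau\by\cdot\nabla\psi)+\|U+\rho\nabla\psi\|^2\Big)\mathrm ds .
\end{split}
\end{equation}
Hence $\epsilon^{-1}\Sigma_\epsilon=S_1+\epsilon\widetilde S_2+O(\epsilon^2)$, with $\widetilde S_2[\psi]:=\min_{\mathbf r}\mathcal J[\psi,\mathbf r]$. By first-order perturbation theory for Hermitian matrices, the eigenvalues of $\epsilon^{-1}\Sigma_\epsilon$ fall into two groups. The first tends to the non-zero eigenvalues of $S_1$. The second consists of the numbers $\epsilon\mu+O(\epsilon^2)$, where $\mu$ runs over the eigenvalues of the restriction of $\widetilde S_2$ to $\ker S_1$. It remains to show that this restriction is $S_2$.

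{\bf Step 3: computation of the minimum.} Let $\psi\in\ker S_1$. The gradient part of $U$ is unconstrained, and $\Pi(\rho\nabla\psi)=-\Pi(\psi\bk)$. So the last term of \eqref{J} may be replaced by $\|\Pi(U-\psi\bk)\|^2$. Expand
\[
w=\sum_j\lambda_j^{-1/2}a_j(s)\psi_j,\qquad g=\sum_j\nu_j^{-1/2}g_j(s)\chi_j,\qquad f=\sum_j\nu_j^{1/2}f_j(s)\chi_j .
\]
The constraint becomes $\Pi U=-\sum_j\nu_j^{-1/2}f_j'\,\nabla^\perp\chi_j$. The fields $\lambda_j^{-1/2}\nabla\psi_j$ and $\nu_j^{-1/2}\nabla^\perp\chi_j$ form an orthonormal basis of $L^2(\omega)^2$. The modes are therefore $Q_0$-orthogonal, and the minimum is the convergent sum of the minima over the individual modes.

The optimal $g_j$ is $\lambda f_j-\lambda\tau\nu_j^{-1/2}(\psi\by,\nabla\chi_j)$. With this choice, $\mathcal J$ equals
\begin{align*}
&\sum_j\int_\R\Big(\frac{\lambda_j-\lambda}\lambda|a_j|^2-2\re K_j\bar a_j+\frac1\lambda|a_j'+\lambda T_j|^2\Big)\mathrm ds\\
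&\qquad+\sum_j\int_\R\Big((\nu_j-\lambda)|f_j|^2+2\re P_j\bar f_j+|f_j'+M_j|^2\Big)\mathrm ds .
\end{align*}
Minimizing pointwise in the Fourier variable gives the terms of \eqref{S2}.

The modes with $\lambda_j=\lambda$ need a separate justification. For them, \eqref{green} gives $\int_\R K_j=-\lambda^{-1/2}S_1(\psi,\psi_j)=0$. So $K_j$ has a compactly supported primitive. After an integration by parts, the corresponding term depends only on $a_j'$, which ranges over all of $L^2(\R)$. Minimizing over $a_j'$ gives the same formula.
\end{proof}

\subsection{Proof of Corollary \ref{C}}

\begin{proof}[Proof of (i)]
Here $\dim\cE=1$ and $\ker S_1=\{0\}$. Theorem \ref{T3} gives $N(\Omega^\epsilon)=\ind S_1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take a normalized $\psi\in\cE$ and a unit vector $\be$ with $\be\cdot\nabla\psi\not\equiv0$. Let $\tau=0$ and $\bk=v'\be$, with $v\in\mathcal C_c^\infty(\R)$ real. The curve is planar and $\bY=0$, so $S_1=0$. Put
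\[
\alpha_j:=|(\psi\be,\nabla\psi_j)|^2/\lambda_j,\qquad\beta_j:=|(\psi\be,\nabla^\perp\chi_j)|^2/\nu_j .
\]
Parseval's identity gives
\[
\sum_j\alpha_j+\sum_j\beta_j=1,\qquad\sum_j\nu_j\beta_j=\|\rot(\psi\be)\|^2=\lambda-\|\be\cdot\nabla\psi\|^2 .
\]
Formula \eqref{S2} reads $S_2[\psi]=\int_\R\mathfrak n(\xi)|\hat v|^2\dd\xi$, where
\[
\mathfrak n(\xi):=\sum_j\beta_j\frac{(\nu_j-\lambda)\xi^2}{\nu_j-\lambda+\xi^2}-\lambda\sum_j\alpha_j\frac{\xi^2}{\lambda_j-\lambda+\xi^2}.
\]
This function is bounded. As $|\xi|\to\infty$, it tends to $\sum_j\nu_j\beta_j-\lambda=-\|\be\cdot\nabla\psi\|^2<0$. Hence $S_2[\psi]<0$ for $v(s)=v_0(s)\cos(ns)$, with $v_0\not\equiv0$ fixed and $n$ large.
\end{proof}

\begin{proof}[Proof of (iii)]
For $\bk=0$ one has $S_1=0$. Let $\tau\in\mathcal C_c^\infty(\R)$, and choose $Z\in L^2(\omega)^2$ with $\rot Z=\by\cdot\nabla\psi$. In \eqref{J} take $w=g=0$, $f=-\tau\,\by\cdot\nabla\psi$ and $U=\tau'Z$. This gives
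\[
S_2[\psi]\le\big(\lambda\|\psi\by\|^2-\|\by\cdot\nabla\psi\|^2\big)\|\tau\|_{L^2}^2+\|Z\|^2\|\tau'\|_{L^2}^2 .
\]
The right-hand side is negative for $\tau(s)=\tau_0(s/n)$, with $\tau_0\not\equiv0$ and $n$ large.

To obtain an example, let $\mathbf x:[0,l]\to\R^2$ be a smooth simple arc parametrized by length. Let $\omega_\delta$ be the curved strip of half-width $\delta$ along it. In tubular coordinates, the Dirichlet integral and the $L^2$ norm agree with those of the rectangle $(0,l)\times(-\delta,\delta)$ up to factors $1+O(\delta)$. For small $\delta$, the first three Neumann eigenvalues of this rectangle are $0$, $\pi^2/l^2$ and $4\pi^2/l^2$. By the min-max principle and these gaps, $\lambda\to\pi^2/l^2$, and a real normalized $\psi$ differs from $\pm(l\delta)^{-1/2}\cos(\pi t/l)$ by $o(1)$ in $H^1(\omega_\delta)$. Therefore, as $\delta\to0$,
\[
\|\by\cdot\nabla\psi\|^2-\lambda\|\psi\by\|^2\longrightarrow\frac{2\pi^2}{l^3}\int_0^l\Big((\mathbf x\cdot\mathbf x')^2\sin^2\frac{\pi t}l-|\mathbf x|^2\cos^2\frac{\pi t}l\Big)\mathrm dt .
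\]
Take for $\mathbf x$ a hairpin: it leaves the origin along a unit segment, makes a short U-turn, and returns along a parallel unit segment. As the length of the turn tends to $0$, the integral tends to $-2\int_0^1t^2\cos(\pi t)\dd t=4/\pi^2>0$. It suffices to fix a short turn and then take $\delta$ small.
\end{proof}

\appendix
\section{Integrals on the disk: proof of Lemma \ref{num}}

The number $j:=\sqrt\lambda=1.8411837\ldots$ is the first positive zero of $J_1'$ \cite[Ch.~9]{AS}. All decimal bounds in the lemma follow from the exact expressions below and from $3.38995<\lambda<3.38996$. Recall that the measure is $\mathrm d\by/\pi$, so that $\int_\omega r^{2n}=1/(n+1)$.

\paragraph{Bessel integrals.} Since $J_1'(j)=0$, the recurrence relations give
\[
J_0(j)=J_2(j)=J_1(j)/j,\qquad J_3(j)=(4/\lambda-1)J_1(j).
\]
We use the following standard integrals, in which the Bessel functions on the right are evaluated at $j$:
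\begin{gather*}
2\int_0^1J_n(jr)^2r\dd r=J_n^2-J_{n-1}J_{n+1},\qquad\int_0^1J_1(jr)^2r^3\dd r=\frac{J_1^2+J_2^2}6,\\
\int_0^1J_n(jr)r^{n+1}\dd r=\frac{J_{n+1}}j,\qquad\int_0^1J_1(jr)r^2(1-r^2)\dd r=\frac{2J_3}{j^2}.
\end{gather*}
They give $\|\Psi\|=1$ and
\[
(\Psi,z)=\frac{2\sigma}\lambda,\qquad(\Psi,z(1-r^2))=\frac{4\sigma(4-\lambda)}{\lambda^2},\qquad\|r\Psi\|^2=\frac{\sigma^2(\lambda+1)}{3\lambda}.
\]
As $\bar\partial w_0=\frac12z(1-r^2)$ and $\partial w_2=\frac12z+\frac32z(1-r^2)$, we get
\[
m_0=\frac{2\sigma(4-\lambda)}{\lambda^2},\quad m_0^2\approx0.015988,\qquad m_2=\frac{\sigma(24-5\lambda)}{\lambda^2},\quad m_2^2\approx0.53386 .
\]
Next,
\[
\partial\Psi=\frac{\sigma jJ_0(jr)}{2J_1(j)},\qquad\bar\partial\Psi=-\frac{\sigma jJ_2(jr)}{2J_1(j)}e^{2\rmi\vartheta},
\]
whence
\[
\|\partial\Psi\|^2=\frac{\sigma^2(\lambda+1)}4\approx1.5567,\qquad\|\bar\partial\Psi\|^2=\frac{\sigma^2(\lambda-3)}4\approx0.1383 .
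\]
Direct differentiation shows that $Z_0=\frac12|\Psi|(-\sin\vartheta,\cos\vartheta)$ and $\phi_2=(\bar\partial\Psi+\frac\sigma2z^2)/\lambda$. Since $(z^2,\bar\partial\Psi)=-\sigma(4-\lambda)/\lambda$, it follows that
\[
\|Z_0\|^2=\frac14,\qquad\|Z_2\|^2=(\phi_2,\bar\partial\Psi)=\frac{\sigma^2(\lambda^2-\lambda-8)}{4\lambda^2}\approx0.003143 .
\]
The constant field $(0,1)$ is a gradient of norm one. Hence
\[
\|\Pi(y_2Z_0)\|^2\le\|y_2Z_0\|^2-\big(y_2Z_0,(0,1)\big)^2=\frac{\sigma^2(\lambda+1)}{24\lambda}-\frac{\sigma^2}{4\lambda^2}\approx0.04568 .
\]
The function $|Z_2|^2$ is radial. The bilinear square $Z_2\cdot Z_2$ has angular frequency $4$, so it is orthogonal to $y_2^2$. Therefore
\[
\|y_2\re Z_2\|^2=\|y_2\im Z_2\|^2=\tfrac14\|rZ_2\|^2\le\tfrac14\|Z_2\|^2 .
\]

\paragraph{Polynomial integrals.} One has $\nabla w_0=(1-r^2)\by$, $\Delta w_0=2-4r^2$ and $\Delta w_2=-6z^2$. Thus $\|\nabla w_0\|^2=\frac1{12}$, $\|\nabla w_2\|^2=\frac54$, and
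\[
t_1[w_0]=\frac4{3\lambda}-\frac1{12}\approx0.30999,\qquad t_1[w_2]=\frac{12}\lambda-\frac54\approx2.28987 .
\]
The angular mean of $(1-r^2\cos^2\vartheta)^{-1}$ is $(1-r^2)^{-1/2}$. As $\kappa\le1$,
\[
\|\nabla w_0\|_*^2\le2\int_0^1r^3(1-r^2)^{3/2}\dd r=\frac4{35}.
\]
For the last two projections we use \eqref{Pi}. First, $\rot(w_0\be)=-y_3(1-r^2)$, and the Dirichlet solution is $\chi=-y_3(1-r^2)(2-r^2)/24$. This gives $\|\Pi(w_0\be)\|^2=1/360$. Second,
\[
\rot(w_2\be)=-\rmi\Big(2z-\frac32zr^2+\frac{z^3}2\Big),\qquad
\chi=-\rmi\Big(\frac{z(1-r^2)}4-\frac{z(1-r^4)}{16}+\frac{z^3(1-r^2)}{32}\Big),
\]
so $\|\Pi(w_2\be)\|^2=\frac1{30}+\frac1{1280}=\frac{131}{3840}$. Only positive angular frequencies occur, so the bilinear integral $\int_\omega\chi\rot(w_2\be)$ vanishes. The real and imaginary parts therefore each contribute $131/7680<0.0171$. \qed

\end{document}
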